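\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}
\title{Counting triangle packings in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\qed{\hfill $\Box$}

\begin{document}
\maketitle

\begin{abstract}
Keevash and Sudakov proved that an oriented graph on $n$ vertices with all indegrees and outdegrees at least $(1/2-c)n$ has a packing of cyclic triangles that misses at most $3$ vertices. Under the same hypothesis we count these packings. We find the number that miss $1$, $2$ or $3$ vertices up to a constant factor. For perfect packings we give an asymptotic formula, in which the divisibility obstruction appears as an explicit factor. We deduce that the number of perfect packings in a regular tournament with $n\equiv3$ mod $6$ is between $e-o(1)$ and $9/\cos^3(\sqrt2/3)+o(1)$ times the expected number in a random tournament. Both constants are best possible. We also prove Cuckler's conjecture on the number of $k$-cycle packings in regular tournaments for every odd $k$, with an error factor $1+o(1)$ in place of $e^{o(n)}$.
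\end{abstract}

\section{Introduction}

A degree condition that forces a spanning structure often forces many copies of it. Cuckler and Kahn \cite{CK1,CK2} showed that the numbers of perfect matchings and Hamilton cycles in a graph satisfying Dirac's condition are determined, up to a factor $e^{o(n)}$, by the largest entropy of a fractional perfect matching. Kwan, Safavi and Wang \cite{KSW} extended this to perfect matchings in hypergraphs above the Dirac threshold.

We study packings of cyclic triangles in oriented graphs, where divisibility makes the problem more delicate. Write $\delta^0(G)$ for the smallest indegree or outdegree in $G$. Keevash and Sudakov \cite{KS} proved that, for some $c>0$, every large oriented graph with $\delta^0(G)\ge(1/2-c)n$ has a triangle packing missing at most $3$ vertices. They also found nearly regular tournaments with $3\mid n$ and no perfect packing. These consist of three cyclically arranged parts whose sizes are distinct mod $3$. Li and Molla \cite{LM} showed that such a partition is the only obstruction. In particular, every large regular tournament with $3\mid n$ has a perfect packing, which answers a question of Cuckler and Yuster for large $n$. The existence of perfect packings by longer cycles was proved by Wang, Yan and Zhang \cite{WYZ}.

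Less is known about the number of packings. Let $N_k(G)$ count the collections of $t=\lfloor n/k\rfloor$ disjoint $k$-cycles in $G$. Its expectation in a random tournament is
$$E_k(n)=\frac{n!}{(n-kt)!\;t!\;k^t\,2^{kt}}=n!^{(k-1)/k}(2+o(1))^{-n}.$$
Cuckler proposed the following (see \cite[Section 7]{KS}).

\medskip
\nib{Conjecture.} If $k$ is odd and $G$ is a regular tournament then $N_k(G)=n!^{(k-1)/k}(2+o(1))^{-n}$.
\medskip

Keevash and Sudakov obtained this estimate for triangle packings that miss at most $3$ vertices, when $\delta^0(G)=(1/2-o(1))n$. Our first result strengthens their packing theorem to a much more precise count, valid for fixed $c$ and including perfect packings.

A {\em fractional factor} of $G$ gives each cyclic triangle $T$ a weight $p_T\ge0$, with total weight $1$ at every vertex. Let $p$ maximise the entropy $H=\sum p_T\log(1/p_T)$, and let $\Sigma$ be the $n\times n$ matrix with entries $\Sigma_{xy}=\sum_{T\ni x,y}p_T$.

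The effect of divisibility is measured by a number $\omega(G)$. Given a partition $V=V_0\cup V_1\cup V_2$ of the vertices (indices mod $3$), call an edge {\em backward} if it goes from some $V_{i+1}$ to $V_i$. Fix a small constant $\gamma>0$. We say that $G$ is {\em extremal} if some partition with parts of size at least $n/4$ has at most $\gamma n^2$ backward edges. If $G$ is not extremal, put $\omega(G)=1$. Otherwise, fix such a partition with the fewest backward edges. Let $\xi=e^{2\pi i/3}$ and $\chi(X)=\xi^{|X\cap V_1|+2|X\cap V_2|}$. A cyclic triangle $T$ is {\em twisted} if $\chi(T)\ne1$, that is, if exactly two of its vertices share a part. Let $\rho(x)$ be the total weight of the twisted triangles containing $x$. Order the vertices so that $\rho$ is non-increasing, and put
\begin{equation}\label{omega}
\Phi=\prod_{x\in V}\Big(1-\sum_{T\text{ with first vertex }x}p_T\big(1-\chi(T)\big)\Big),\qquad
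\omega(G)=1+2\re\big(\overline{\chi(V)}\,\Phi\big).
\end{equation}
Thus $\omega(G)/3$ is the probability that a certain product of independent random cube roots of unity equals $\chi(V)$, and so $0\le\omega(G)\le3$.

\begin{theo}\label{main}
There is $c>0$ such that the following holds for oriented graphs $G$ on $n$ vertices with $\delta^0(G)\ge(1/2-c)n$, as $n\to\infty$.

(i) If $j\in\{1,2,3\}$ and $j\equiv n$ mod $3$, then $G$ has $\Theta(n^{j/3}e^{H-2n/3})$ packings of cyclic triangles that miss exactly $j$ vertices.

(ii) If $3\mid n$, then the number of perfect packings of cyclic triangles in $G$ is
$$\big(\omega(G)+o(1)\big)\,\frac{3\,e^{H-2n/3}}{\sqrt{\det\Sigma}}\,.$$
\end{theo}

Part (i) contains the packing theorem of \cite{KS}, and the tournaments constructed there have $\omega=0$. For regular tournaments the formula becomes spectral and extends to all odd cycles. Let $S$ be the skew adjacency matrix, so $S_{xy}=1=-S_{yx}$ for each edge $xy$ and all other entries are $0$. For odd $k$ put
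$$M_k=I+2\big((S/n)^2+(S/n)^4+\dots+(S/n)^{k-1}\big).$$

\begin{theo}\label{odd}
Let $k\ge3$ be a fixed odd number and $G$ a regular tournament on $n$ vertices. Then
$$N_k(G)=(\omega+o(1))\,(\det M_k)^{-1/2}E_k(n),$$
where $\omega=\omega(G)$ if $k=3$ and $3\mid n$, and $\omega=1$ otherwise.
\end{theo}

The determinant is bounded away from $0$ and $\infty$. Our last result shows that $\omega(G)$ cannot be small in a regular tournament, which completes the proof of Cuckler's conjecture. It also finds the fewest and the most perfect triangle packings that a regular tournament can have.

\begin{theo}\label{range}
(i) Every regular tournament $G$ on $n\equiv3$ mod $6$ vertices satisfies
$$e-o(1)\le\frac{N_3(G)}{E_3(n)}\le\frac{9}{\cos^3(\sqrt2/3)}+o(1)=12.72\ldots+o(1),$$
and both bounds are attained.

(ii) For odd $k\ge7$, the minimum of $N_k(G)/E_k(n)$ over regular tournaments is $e+o(1)$. For $k=5$, the maximum is $e+o(1)$.
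\end{theo}

Determinantal corrections of this kind go back to McCullagh's formula \cite{Mc} for the permanents of certain doubly stochastic matrices. Asymptotically exact counts are also known for transversals in quasirandom latin squares \cite{EMM}, and Divoux and Wang \cite{DW} recently found the maximum number of Hamilton cycles in a tournament asymptotically. Our proof refines the random greedy approach of \cite{CK1,KSW}. It also uses the reachability of Lo and Markstr\"om \cite{LoM} and a structural lemma from \cite{LM}.

Section 2 proves an estimate for weighted partitions into $r$-sets. It holds only on average over a small uncovered set, and so it needs no divisibility assumption. In Section 3 we remove the averaging and prove Theorem \ref{main}. Section 4 treats regular tournaments, and we end with some questions that remain open.

\medskip

\nib{Notation.} Paths and cycles are directed, and $xy$ is the edge from $x$ to $y$. We write $N^+(x)$ and $N^-(x)$ for the outneighbourhood and inneighbourhood of $x$. The uniform probability measure on a set $U$ is $\mu_U$, and $\mu=\mu_V$. The all-ones matrix is $J$, and $\|\cdot\|$, $\|\cdot\|_F$ are the operator and Frobenius norms. A set is {\em bounded} if its size does not exceed some fixed number. Error terms $o(1)$ refer to $n\to\infty$ and are uniform over such sets. We pass to subsequences when convenient. The notation $\alpha\ll\beta$ means that $\alpha$ is small enough in terms of $\beta$, and $a\pm b$ is a number within $b$ of $a$.

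\section{Weighted partitions}

In this section we delete random $r$-sets one at a time. The bias is chosen so that the probability of each outcome is nearly proportional to its weight, times a correction that depends only on the set that remains. We first state the result, then prove three lemmas, and finally combine them.

\subsection{The averaging theorem}

Fix $r\ge3$ and $L,\kappa>0$. Implied constants in this section depend only on these. A function $K$ on $V^2$ acts on $L^2(\mu)$ by $(Kf)(x)=\int K(x,y)f(y)\,d\mu(y)$, and we identify a signed measure with its density.

Let $w:V^r\to[0,L]$ be symmetric and vanish whenever two arguments agree. Put
$$K(x,y)=\int w(x,y,\cdot)\,d\mu^{r-2}-1,\qquad M=I+(r-1)K,\qquad D=(\det M)^{-1/2}.$$
We call $w$ a {\em weighting} if $\int w(x,\cdot)\,d\mu^{r-1}=1$ for every $x$ and all eigenvalues of $M$ are at least $\kappa$. In this case $K{\bf1}=0$ and $\tr K=-1$. Also $\tr K^2=O(1)$, so $D=\Theta(1)$.

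If $r$ divides $|W|$, let $\zeta(W)$ be the average of $\prod_{T\in\mathcal M}w(T)$ over all partitions $\mathcal M$ of $W$ into $r$-sets. Write $h(X)=\zeta(V\sm X)$.

\begin{theo}\label{average}
Let $w$ be a weighting, let $X$ be a bounded set with $|X|\equiv n$ mod $r$, and let $n$ be large.

(i) We have $h(X)\le C$, where $C=C(r,L,\kappa)$.

(ii) For each $\eta>0$ there are constants $A$ and $m$, with $r\mid m$, and a function $\phi:\binom Vm\to[0,A]$ with the following property. If $U$ is a uniformly random $m$-subset of $V\sm X$, then
$$\mb E\,h(X\cup U)\phi(U)=1\pm\eta,\qquad \mb E\,\phi(U)=D^{-1}\pm\eta,\qquad \Big|\mb E\,\phi(U)\prod_{x\in U}\chi(x)\Big|\le\eta$$
for every function $\chi$ from $V$ to the unit circle with $|\int\chi\,d\mu|\le1/2$.
\end{theo}

Let $q=(M^{-1}-I)/2$, so that $q{\bf1}=0$. Since $2q=-(r-1)K+(r-1)^2KM^{-1}K$, the kernel $q(x,y)$ is bounded. For a set $U$ of size $m$ put
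$$u=\mu_U-\mu,\qquad Q(U)=\sum_{x,y\in U}q(x,y)=m^2\langle u,qu\rangle,\qquad\Psi(U)=e^{-Q(U)/m}.$$
We will take $\phi=\min(\Psi,A)$.

\subsection{Good sets}

Consider all products of at most one factor $w$ and at most two factors $q$, in which the factors may share or repeat variables. Let $\mathcal F$ consist of the functions obtained from these by averaging some of the variables over $\mu$. This is a bounded list of bounded functions. For $j\ge1$, a {\em $j$-form} on $U$ is a number obtained from some $F\in\mathcal F$ by integrating $j$ variables against $u$ and fixing the others at vertices of $U$. Write $\eps=\eps_m=m^{-2/5}$, where $m=|U|$. We call $U$ {\em good} if every $j$-form has absolute value at most $\eps^j$, and {\em very good} if this holds with $\eps^j/2$. Note that $1/m\le\eps^2$ and $\eps^3\le1/m$.

\begin{lemma}\label{stay}
Start from a very good set and repeatedly delete a random $r$-set $T$ from the current set $U$. Suppose that, whenever $U$ is good and $|U|>m_0$, we have $\|\mb E\mu_T-\mu_U\|_1=O(\eps^2)$ conditionally on the past. Then with probability $1-O(1/m_0)$ all the sets of size at least $m_0$ are good.
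\end{lemma}

\nib{Proof.} Deleting $T$ changes $u$ by $\Delta=\frac r{m-r}(\mu_U-\mu_T)$. This signed measure is supported on $U$ and has norm $O(1/m)$. Expand a $j$-form $Z$ multilinearly. A term with $i$ copies of $\Delta$ is a combination of $(j-i)$-forms, or of values of $F$ if $i=j$, with total coefficient $O(m^{-i})$. Also $\|\mb E\Delta\|_1=O(\eps^2/m)$. So if $U$ is good then the new value $Z'$ satisfies
\begin{equation}\label{step}
|Z'-Z|=O(\eps^{j-1}/m),\qquad \mb E(Z'-Z)=O(\eps^{j+1}/m+\eps^{j-2}/m^2).
\end{equation}

Suppose that we are at a very good set of size $m_1$. Follow each form until one of its fixed vertices is deleted or the set ceases to be good. Down to size $m$, the expected changes in (\ref{step}) sum to $O(\eps_m^jm^{-1/5})$, and the squared increments sum to $O(\eps_m^{2j-2}/m)$. By Azuma's inequality, the form has moved by more than $\eps_m^j/4$ with probability $e^{-\Omega(m^{1/5})}$. There are $m_1^{O(1)}$ forms. Hence, with probability $1-O(1/m_1)$, the sets remain good until the size drops to about $\sqrt{m_1}$, and the set reached then is very good. Repeat this from the new set, stopping at size $m_0$. The failure probabilities sum to $O(1/m_0)$. \qed

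\subsection{Deleting one $r$-set}

The next calculation explains the choice of $q$.

\begin{lemma}\label{one}
Let $U$ be a large good set, and put $R(T)=w(T)\Psi(U\sm T)/\Psi(U)$. The average of $R(T)$ over all $r$-sets $T\subseteq U$ is $1+O(\eps^3)$. For each $x\in U$, the average over those containing $x$ is $1+O(\eps^2)$.
\end{lemma}

\nib{Proof.} Let $f=2qu$ and $f(T)=\sum_{x\in T}f(x)$. Then $\int f\,d\mu=0$, and $|f|\le2\eps$ on $U$. From $Q(U\sm T)=Q(U)-mf(T)+Q(T)$ we get
$$\frac{\Psi(U\sm T)}{\Psi(U)}=1+f(T)+\tfrac12f(T)^2-r\langle u,qu\rangle-\frac{Q(T)}m+O(\eps^3).$$
Multiply by $w$, integrate against $\mu_U^r=(\mu+u)^r$, and expand. Since $U$ is good, every term of degree at least $3$ in $u$ is $O(\eps^3)$. So is every term that contains both $1/m$ and $u$. Up to this error, the five summands contribute
$$1+\tbinom r2\langle u,Ku\rangle,\qquad r\langle u,Mf\rangle,\qquad\tfrac r2\langle f,Mf\rangle,\qquad-r\langle u,qu\rangle,\qquad-\tfrac rm\tr(Mq).$$
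We have $2Mq=I-M=-(r-1)K$. Therefore
$$\tbinom r2K+2rMq+2r\,qMq-rq=0,\qquad r\tr(Mq)=\tbinom r2,$$
and the integral is $1-\binom r2/m+O(\eps^3)$. To average over distinct tuples we multiply by $m^r/(m(m-1)\cdots(m-r+1))=1+\binom r2/m+O(m^{-2})$. This proves the first statement.

If one argument is fixed at $x$, the same expansion gives $1+(r-1)(Ku)(x)+(Mf)(x)+O(\eps^2)$. The middle terms cancel, as $Mf=-(r-1)Ku$. \qed

\subsection{A Gaussian average}

We now use the classical moment calculation for degenerate $U$-statistics.

\begin{lemma}\label{gauss}
If $1/n\ll1/m\ll1/A\ll\eta$, then $\phi=\min(\Psi,A)$ satisfies the last two estimates in Theorem \ref{average}(ii).
\end{lemma}

\nib{Proof.} We may replace $U$ by independent uniform vertices $x_1,\dots,x_m$. Then $-\log\Psi$ differs by $O(m^{-1/2})$ in $L^2$ from $\tr q+Y$, where $Y=\frac1m\sum_{a\ne b}q(x_a,x_b)$. Expand $\mb EY^s$ as a sum over multigraphs with $s$ edges. Those with a vertex of degree $1$ contribute nothing, since $q{\bf1}=0$. Those with fewer than $s$ vertices contribute $O_s(1/m)$. The rest are disjoint unions of cycles, and a cycle of length $\ell$ gives a factor $\tr q^\ell$. By Wick's formula, $\mb EY^s=\mb EY_*^s+O_s(1/m)$, where $Y_*=\sum\sigma_i(g_i^2-1)$, the $\sigma_i$ are the eigenvalues of $q$, and the $g_i$ are independent standard normal variables.

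We have $\sum\sigma_i^2=O(1)$. The numbers $1+2\sigma_i$ are the eigenvalues of $M^{-1}$, so they are bounded away from $0$. Thus $\mb Ee^{tY_*}=O(1)$ for $-1-t_0\le t\le t_0$, for some constant $t_0>0$. By the method of moments, applied along subsequences, $\mb E\phi-\mb E\min(e^{-\tr q-Y_*},A)\to0$ uniformly as $m\to\infty$. As $A\to\infty$, the latter expectation approaches
$$\mb Ee^{-\tr q-Y_*}=\det(I+2q)^{-1/2}=D^{-1},$$
again uniformly.

For the last estimate, omit from $Q$ the terms involving the last $j$ vertices. This changes $\log\Psi$ by $O(\sqrt{j/m})$ in $L^2$, and so changes $\phi$ by $O(A\sqrt{j/m})$. The product of $\chi$ over these $j$ vertices is independent of what remains, and its mean has modulus at most $2^{-j}$. Take $j=\lfloor\sqrt m\rfloor$. \qed

\subsection{Proof of Theorem \ref{average}}

The set $W=V\sm X$ is very good, and $\Psi(W)=1+o(1)$. Let $m_0$ be a large constant divisible by $r$. A {\em run} is a sequence of disjoint $r$-sets in $W$ that leaves a set $U$ of size $m_0$. Write $U_m$ for the set remaining at size $m$, and call the run good if every $U_m$ is good. Let $\pi$ be the uniform probability measure on runs, multiplied by the product of the weights of the deleted sets. The $\pi$-measure of the runs ending at $U$ is $h(X\cup U)/\binom{|W|}{m_0}$.

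Let $P$ be the process that deletes $T$ with probability proportional to $R(T)$, and stops on reaching size $m_0$ or a set that is not good. By Lemmas \ref{stay} and \ref{one}, it produces a good run with probability $1-O(1/m_0)$. The errors in Lemma \ref{one} sum to $O(m_0^{-1/5})$, and the values of $\Psi$ telescope. So every good run satisfies
\begin{equation}\label{tilt}
P(\text{run})=\big(1+O(m_0^{-1/5})\big)\,\pi(\text{run})\,\Psi(U).
\end{equation}

(i) We have $\zeta(W)=\sum\pi(\text{run})\zeta(U)$. If the parts of a fixed partition of $W$ are deleted in random order, then $\mb E\mu_T$ is exactly the uniform measure on the current set. So by Lemma \ref{stay}, good runs account for at least half of this sum. On good runs $\zeta(U)\le L^{m_0/r}$ and $\Psi(U)\ge\exp(-m_0^{1/5})$. Now (\ref{tilt}), for one fixed large $m_0$, bounds $\zeta(W)$ by a constant.

(ii) We first show that the runs that are not good have $\pi$-measure $O(1/m_0)$. By (i), the total mass of $\pi$ is at most $C$. Given the family of deleted sets, their order is uniformly random. So for $m\ge m_0^5$ we have $\|\mb E\mu_T-\mu_{U_m}\|_1=2m_0/m\le2\eps_m^2$, and Lemma \ref{stay} deals with these sizes.

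Now let $m_0\le m<m_0^5$, and apply (i) to $X\cup U_m$. It shows that the law of $U_m$ under $\pi$ is at most $C+o(1)$ times the law of a union of independent blocks: $m_0$ uniform vertices, and $(m-m_0)/r$ sets with law $w\,d\mu^r$. For such a union, $u$ is a sum of at most $m$ independent terms, each of mean zero and norm $O(1/m)$. Consider a $j$-form $Z$, and condition on the blocks containing its fixed vertices. In the expansion of $\mb EZ^{2s}$, a term vanishes if some other block occurs in it exactly once. Hence $\mb EZ^{2s}=O_s(m^{-sj})$, and $|Z|>\eps^j$ with probability $O_s(m^{-s/5})$. Taking $s$ large, we see that the union is good with probability $1-O(m^{-2})$. Summing over $m$ gives the claim.

Next we show that $\Psi(U)$ is unlikely to be large under $P$. Consider the $2$-forms $Z=\langle u,qu\rangle$ and $Z_2=\langle u,q^2u\rangle\ge0$. Both are initially $O(n^{-2})$, and by (\ref{step}) both have expected change $O(m^{-2})$ at size $m$. In particular $\mb EZ_2=O(1/m)$ for the process stopped at size $m$. The increment of $Z$ is $2\int qu\,d\Delta+O(m^{-2})$, and each vertex is deleted with probability $O(1/m)$. So the conditional second moment of this increment is
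$$O(m^{-2})\int(qu)^2\,d\mu_{U_m}+O(m^{-4})=O(m^{-2})(Z_2+\eps^3).$$
Summing over $m$, the martingale part of $Z$ has variance $O(m_0^{-2})$. Thus $\mb E|Z|=O(1/m_0)$ at the end. Since $\log\Psi(U)=-m_0Z$, the probability of a good run with $\Psi(U)>A$ is $O(1/\log A)$.

Combining these two facts with (\ref{tilt}), we get
$$\mb E\,h(X\cup U)\phi(U)=\sum\pi(\text{run})\phi(U)=1+O\big(m_0^{-1/5}+A/m_0+1/\log A\big).$$
Choose $A$ and then $m=m_0$ large, and apply Lemma \ref{gauss}. \qed

\section{Triangle packings}

We now prove Theorem \ref{main}. After two preliminary lemmas, we show that $h(X\cup Y)$ hardly depends on $Y$, except through $\chi(Y)$. Then we determine the dependence on $\chi(Y)$.

\subsection{Two preliminary lemmas}

The first bound below follows from an inequality of Pick \cite{P}. The rearrangement that proves it also gives a bound on the determinant.

\begin{lemma}\label{skew}
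Let $S$ be a real skew-symmetric $m\times m$ matrix with entries in $[-1,1]$. Then $\|S\|\le2m/\pi$, and $\det(I+itS)\ge\re(1+it)^m$ for $0\le t<\pi/2m$.
\end{lemma}

\nib{Proof.} Let $S_*$ be the skew matrix with all entries above the diagonal equal to $1$. Its principal minors are $1$ in even order and $0$ in odd order. So $\det(I+itS_*)=\re(1+it)^m$. This is positive throughout the given range, and so $I+itS_*$ is positive definite there.

Given $z\in\mb C^m$, change the signs of its entries to make their real parts non-negative, and then sort them by argument. Call the result $z'$. We have
$$z^*(iS)z\ge-2\sum_{a<b}|\im(\bar z_az_b)|=z'^*(iS_*)z',$$
and $\re v^{\mathsf T}z\le\re{\bf1}^{\mathsf T}z'$ for every $v\in[-1,1]^m$. Hence $I+itS$ is positive definite, which bounds $\|S\|$. Moreover,
$$v^{\mathsf T}(I+itS)^{-1}v=\max_z\big(2\re v^{\mathsf T}z-z^*(I+itS)z\big)\le{\bf1}^{\mathsf T}(I+itS_*)^{-1}{\bf1}.$$
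Bordering $S$ with a new column $v$ and the corresponding row multiplies the determinant by $1-t^2v^{\mathsf T}(I+itS)^{-1}v$. So the determinant bound follows by induction on $m$. \qed

\begin{lemma}\label{scale}
Let $w_0:V^r\to[0,L/2]$ be symmetric and vanish whenever two arguments agree. Suppose that $\int w_0(x,\cdot)\,d\mu^{r-1}=1\pm\eta$ for all $x$, where $\eta\ll\kappa,1/L,1/r$. Let $B(x,y)=\int w_0(x,y,\cdot)\,d\mu^{r-2}$, and suppose that all eigenvalues of $N=I+(r-1)B$ are at least $2\kappa$, where $\kappa\le1$. Then there are numbers $\lambda_x=1+O(\eta)$ such that $w(T)=w_0(T)\prod_{x\in T}\lambda_x$ is a weighting.
\end{lemma}

\nib{Proof.} Writing $\lambda=e^f$, we need a zero of the map
$$F(f)(x)=f(x)+\log\int w_0(x,x_2,\dots,x_r)\,e^{f(x_2)+\dots+f(x_r)}\,d\mu^{r-1}.$$
In the supremum norm, $F(0)=O(\eta)$, and the derivative of $F$ at $f$ is $N+O(\eta+\|f\|_\infty)$. Also $N^{-1}=I-(r-1)BN^{-1}$ is bounded in this norm, because $B$ is bounded from $L^2$ to $L^\infty$. So $f\mapsto f-N^{-1}F(f)$ is a contraction of a ball of radius $O(\eta)$, and its fixed point is the required zero. Finally, $M{\bf1}={\bf1}$, and the quadratic forms of $M$ and $N$ differ by $O(\eta)$ on unit vectors of mean zero. \qed

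\subsection{Exchanging vertices}

Let $w$ be a weighting whose non-zero values are at least $1/L$, and call the $r$-sets of positive weight {\em tiles}. Fix $\beta>0$ and $\ell\ge1$. Following \cite{LoM}, we say that $x$ and $y$ are {\em linked} if there are at least $\beta n^{r\ell-1}$ sets $Z$ of size $r\ell-1$ such that both $Z\cup\{x\}$ and $Z\cup\{y\}$ can be partitioned into tiles. We consider two situations.

\begin{itemize}
\item[(a)] There is a single class $V$. Here we put $\chi\equiv1$ and $\Gamma=\{1\}$.
\item[(b)] We have $r=3$, and there are three classes $V_0,V_1,V_2$ of size $(1/3\pm0.01)n$. There are $\Omega(n^3)$ tiles inside each class, and $\Omega(n^3)$ tiles meeting all three. Here $\chi$ is as in the introduction and $\Gamma=\{1,\xi,\xi^2\}$.
\end{itemize}

\begin{lemma}\label{exchange}
In either situation, suppose that every vertex is linked to at least two thirds of its class. Then for every bounded set $X$ there are numbers $h_z(X)$, $z\in\Gamma$, with average $D+o(1)$ and with the following property. For each fixed $j\ge0$ with $|X|+j\equiv n$ mod $r$, all but $o(n^j)$ of the $j$-sets $Y\subseteq V\sm X$ satisfy
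$$h(X\cup Y)=h_z(X)+o(1),\qquad\text{where }z=\chi(V\sm(X\cup Y)).$$
\end{lemma}

\nib{Proof.} We begin with an argument in the spirit of the Hewitt--Savage law. Suppose that $|X|\equiv n$. By definition, $\zeta(W)$ is the average of $w(T)\zeta(W\sm T)$ over $T\subseteq W$. Let $T_1,\dots,T_s$ be independent with law $w\,d\mu^r$. Put $F=h(X\cup T_1\cup\dots\cup T_s)$, or $F=0$ if these sets overlap. For fixed $s$ we then have $\mb EF=h(X)+o(1)$, and $\mb E(F\mid T_i)=h(X\cup T_i)+o(1)$ when $T_i$ avoids $X$. The variables $\mb E(F\mid T_i)-\mb EF$ are projections of $F$ onto mutually orthogonal subspaces, and $0\le F\le C$. So each has variance at most $C^2/s$. As $s$ is arbitrary,
\begin{equation}\label{tile}
h(X\cup T)=h(X)+o(1)\quad\text{for all but $o(n^r)$ tiles $T$.}
\end{equation}

Next suppose that $|X|\equiv n-1$. Apply (\ref{tile}) $\ell$ times. For all but $o(n^{r\ell+1})$ triples $(x,y,Z)$ as in the definition of linking, both $h(X\cup\{x\})$ and $h(X\cup\{y\})$ equal $h(X\cup\{x,y\}\cup Z)+o(1)$. So these two values differ by $o(1)$ for all but $o(n^2)$ linked pairs. Any two vertices of a class are linked to $\Omega(n)$ common vertices. It follows that $h(X\cup\{x\})$ is constant up to $o(1)$ on all but $o(n)$ vertices of each class.

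Now let $X$ be arbitrary. The {\em type} of $Y$ is the vector of its intersection sizes with the classes. Exchanging one vertex at a time, we see that $h(X\cup Y)$ has the same value, up to $o(1)$, for almost all $Y$ of a given type. By (\ref{tile}), this value does not change if we add to the type of $Y$ a type shared by $\Omega(n^r)$ tiles. In situation (b), we can therefore add $(1,1,1)$, $(3,0,0)$, $(0,3,0)$ and $(0,0,3)$. These generate all integer vectors $(j_0,j_1,j_2)$ with $j_0+j_1+j_2\equiv j_1+2j_2\equiv0$ mod $3$. So in both situations the value depends only on $z$, and we call it $h_z(X)$.

Finally, apply Theorem \ref{average}(ii) to $X\cup Y$, where $Y$ is a random bounded set that makes the size congruent to $n$. Each value of $\chi(U)$ contributes $1/(|\Gamma|D)+O(\eta)$ to $\mb E\phi(U)$. Hence $\sum_zh_z(X)/(|\Gamma|D)=1+O(\eta)+o(1)$, for every $\eta>0$. \qed

\subsection{The weighting and the classes}

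From now on let $c\ll\gamma\ll1$ and $\delta^0(G)\ge(1/2-c)n$. We use two known results. First, every vertex of such a graph lies in $(1/8\pm2c)n^2$ cyclic triangles \cite[Lemma 2.1]{KS}. The second concerns linking when the tiles are the cyclic triangles.

\begin{lemma}[Li and Molla {\cite[Lemma 2.4]{LM}}]\label{lm}
Suppose $1/n\ll c\ll\beta\ll\gamma'$ and $\delta^0(G)\ge(1/2-c)n$. Then either there is $\ell\le1000$ for which every two vertices are linked, or $G$ has a partition into three parts of size $(1/3\pm\gamma')n$ with at most $\gamma'n^2$ edges from $V_{i+1}$ to $V_i$ for each $i$.
\end{lemma}

Let $w_0$ be $4$ on cyclic triangles and $0$ elsewhere. Whenever $x,y,z$ are pairwise adjacent,
$$w_0(x,y,z)=1+S_{xy}S_{yz}+S_{yz}S_{zx}+S_{zx}S_{xy}.$$
Each vertex has at most $2cn$ non-neighbours, and the row sums of $S$ are $O(cn)$. So in Lemma \ref{scale} we have $\eta=O(c)$, and $B$ is within $O(c)$ of $J/n+S^2/n^2$ in operator norm. By Lemma \ref{skew}, the eigenvalues of $N$ are at least $1-8/\pi^2-O(c)>1/6$. We obtain a weighting $w$, and
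$$p_T=2w(T)/n^2=8\lambda_x\lambda_y\lambda_z/n^2\qquad(T=xyz)$$
is a fractional factor. Because of this product form, $\sum p'_T\log(1/p_T)$ has the same value $H$ for every fractional factor $p'$. By Gibbs' inequality, $p$ is therefore the fractional factor of maximum entropy.

If $G$ is not extremal, then Lemma \ref{lm} with $\gamma'=\gamma/3$ shows that Lemma \ref{exchange} applies in situation (a). The next lemma covers the other case.

\begin{lemma}\label{classes}
Suppose that $G$ is extremal. Then its parts have size $(1/3+O(\gamma))n$, and Lemma \ref{exchange} applies in situation (b). Every $x\in V_i$ has at most $(1/6+O(\gamma))n$ inneighbours in $V_{i+1}$, and at most this many outneighbours in $V_{i-1}$. Also $\rho(x)\le4/5$.
\end{lemma}

\nib{Proof.} The net number of edges from $V_i$ to $V_{i+1}$ is $|V_i||V_{i+1}|+O(\gamma n^2)$. By the degree condition, these three numbers agree up to $O(cn^2)$. This gives the sizes.

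Put $m=n/3$. Suppose that $x\in V_i$ has $\alpha m$ inneighbours in $V_{i+1}$ and $\alpha'm$ outneighbours in $V_{i-1}$. Up to errors $O(\gamma)$, it has $(1/2+\alpha-\alpha')m$ outneighbours in $V_i$. If we moved it to $V_{i+1}$, it would be incident with $(3/2+\alpha-2\alpha')m$ backward edges instead of $(\alpha+\alpha')m$. By the choice of the partition, $\alpha'\le1/2+O(\gamma)$. The same bound for $\alpha$ follows by symmetry.

Thus $x$ lies in at least $(1/36-O(\gamma))n^2$ triangles that meet all three parts. These have total weight more than $1/5$, so $\rho(x)\le4/5$. Call a vertex typical if it is incident with at most $\sqrt\gamma n$ backward edges. All but $2\sqrt\gamma n$ vertices are typical. A typical vertex of $V_i$ can replace $x$ in all but $O(\sqrt\gamma n^2)$ of these triangles, so it is linked to $x$ with $\ell=1$. Finally, the typical vertices of $V_i$ induce an oriented graph with semidegrees at least $(1/2-O(\sqrt\gamma))|V_i|$, which has $\Omega(n^3)$ cyclic triangles. \qed

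\subsection{The effect of twisted triangles}

Let $G$ be extremal. Write $\theta$ for the total weight of the twisted triangles, and put $a(x)=\sum_{T\ni x}p_T\chi(T)$. An average of cube roots of unity that puts weight $\rho\le4/5$ on $\{\xi,\xi^2\}$ has squared modulus at most $1-3\rho/5$. This applies to $a(x)$ and to each factor of $\Phi$. In particular, $\Phi\to0$ if $\theta\to\infty$.

\begin{lemma}\label{twist}
For each $z\in\Gamma$ we have $h_z(\emptyset)=D(1+2\re\bar z\Phi)+o(1)$.
\end{lemma}

\nib{Proof.} For bounded $X$ put $\Phi_X=\sum_zzh_z(X)/3D$. Since $\sum_zh_z(X)=3D+o(1)$, it suffices to show that $\Phi_\emptyset=\Phi+o(1)$.

We record two facts. First, $\zeta(W)$ is the average of $w(T)\zeta(W\sm T)$ over the triples $T$ containing any given $x\in W$. So for $x\notin X$, Lemma \ref{exchange} gives $h_z(X)=\sum_{T\ni x}p_Th_{z/\chi(T)}(X\cup\{x\})+o(1)$. Hence
\begin{equation}\label{pivot}
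\Phi_X=a(x)\Phi_{X\cup\{x\}}+o(1).
\end{equation}

Second, choose $z\in\Gamma$ uniformly. Choose a set $Y\subseteq V\sm X$ of size $1$, $2$ or $3$ uniformly, subject to $|X|+|Y|\equiv n$ and $\chi(V\sm(X\cup Y))=z$. Choose a uniformly random partition $\mathcal M$ of the remaining vertices into triples. Multiply the probability of each outcome by $D^{-1}\prod_{T\in\mathcal M}w(T)$, and call the resulting measure $\nu$. Then $z=\prod_{T\in\mathcal M}\chi(T)$ and $\int z\,d\nu=\Phi_X+o(1)$. Apply Lemma \ref{exchange} to the union of $X$ with some triangles. For fixed $s\ge0$ and disjoint triangles avoiding $X$, this gives
\begin{equation}\label{joint}
\nu(T_1,\dots,T_s\in\mathcal M)=(1+o(1))\prod_ip_{T_i},\qquad
\int_{T\in\mathcal M}z\,d\nu=p_T\big(\chi(T)\Phi_{X\cup T}+o(1)\big).
\end{equation}
We may assume that $\theta$ is bounded or tends to infinity.

\nib{Case 1.} Suppose $\theta=O(1)$, and take $X=\emptyset$. If $|1+y_i|\le1$ for all $i$, then Taylor's theorem shows that truncating the expansion of $\prod(1+y_i)$ before degree $s$ makes an error of at most $\sum_{|I|=s}\prod_{i\in I}|y_i|$. Apply this to the product defining $\Phi$, and to $z=\prod_{T\in\mathcal M}(1+(\chi(T)-1))$. By (\ref{joint}), the errors in $\Phi$ and $\Phi_\emptyset$ are at most $(2\theta)^s/s!+o(1)$. So it is enough to compare the terms of each fixed degree.

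In both expansions these are sums of $\prod p_T(\chi(T)-1)$ over families of twisted triangles. For $\Phi_\emptyset$ the triangles must be disjoint, and for $\Phi$ they need only have distinct first vertices. Let $\rho'(y)$ be the weight of the twisted triangles that contain $y$ but do not start at $y$. The difference between the sums is $O(\sum_y\rho(y)\rho'(y))+o(1)$. Fix $\eta>0$. At most $3\theta/\eta$ vertices have $\rho(y)\ge\eta$. They come first in the order, and any two vertices lie in triangles of total weight $O(1/n)$, so they have $\rho'(y)=o(1)$. The other vertices contribute at most $3\theta\eta$. As $\eta$ is arbitrary, the difference is $o(1)$.

\nib{Case 2.} Suppose $\theta\to\infty$. We need $\Phi_\emptyset\to0$. Fix $\eta>0$ and let $X=\{x:\rho(x)\ge\eta\}$. If $|X|\to\infty$, we are done by applying (\ref{pivot}) to an arbitrarily large fixed number of vertices of $X$. So assume that $X$ is bounded. Then $|\Phi_\emptyset|\le|\Phi_X|+o(1)$.

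Fix a large $b$. Choose a family $\mathcal B$ of twisted triangles avoiding $X$, with total weight $b+o(1)$ and a common value $\chi(T)=z_0\ne1$. Let $Z=|\mathcal M\cap\mathcal B|$. By (\ref{joint}) we have $\int(Z-b)^2d\nu\le b+o(1)$, and so
$$b\,\Phi_X=\int Zz\,d\nu+O(\sqrt b)=z_0\sum_{T\in\mathcal B}p_T\Phi_{X\cup T}+O(\sqrt b).$$
Every $x\notin X$ has $a(x)=1+O(\eta)$, so (\ref{pivot}) gives $\Phi_{X\cup T}=\Phi_X+O(\eta)$. Thus $(1-z_0)\Phi_X=O(\eta+b^{-1/2})$, which suffices. \qed

\subsection{Proof of Theorem \ref{main}}

(ii) Lemmas \ref{exchange} and \ref{twist} give $\zeta(V)=h_{\chi(V)}(\emptyset)+o(1)=(\omega(G)+o(1))D$. Every perfect packing has $\prod p_T=e^{-H}$, by the product form of $p$. So by Stirling's formula the number of perfect packings is
$$e^H\Big(\frac2{n^2}\Big)^{n/3}\frac{n!}{6^{n/3}(n/3)!}\,\zeta(V)=(1+o(1))\sqrt3\,e^{H-2n/3}\zeta(V).$$
As matrices, $\Sigma=M+2J/n$, and $M{\bf1}={\bf1}$. Hence $\det\Sigma=3\det M$, and the formula follows.

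(i) If $|X|=j$, then every perfect packing of $G-X$ has $\prod p_T=\Theta(n^{2j/3}e^{-H})$. The same calculation shows that there are $\Theta(n^{-2j/3}e^{H-2n/3})h(X)$ of them. We always have $h(X)\le C$. Some $z$ has $h_z(\emptyset)\ge D-o(1)$. Since $j\ge1$, a positive proportion of the sets $X$ have $\chi(V\sm X)=z$, and almost all of these have $h(X)\ge D-o(1)$. Now sum over $X$. \qed

\section{Regular tournaments}

Throughout this section $G$ is a regular tournament, so that $S{\bf1}=0$ and $p_T=8/(n^2-1)$. We first describe the tournaments for which divisibility matters. Then we prove Theorem \ref{odd}, bound $\omega(G)$ from below, and prove Theorem \ref{range}.

\subsection{Two simple lemmas}

Call a sequence of regular tournaments {\em split} if they are extremal and have $O(n)$ backward edges. On passing to a subsequence, we may assume that $G$ is split, or is not extremal, or is extremal with $e/n\to\infty$, where $e$ is the number of backward edges.

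\begin{lemma}\label{split}
In the last of these cases $\theta\to\infty$, and so $\omega(G)=1+o(1)$. If $G$ is split, then $\theta=O(1)$ and the parts have size $n/3+O(1)$.
\end{lemma}

\nib{Proof.} At most $200e/n$ vertices are incident with more than $n/100$ backward edges. They span $O(\gamma e)\le e/2$ edges. Consider any backward edge $vu$ with an end outside this set, say with $u\in V_0$ and $v\in V_1$. By Lemma \ref{classes}, the sets $N^+(u)\cap V_2$ and $N^-(v)\cap V_2$ have total size at most $(1/6+1/100+O(\gamma))n$. So $N^+(u)\cap N^-(v)$ contains at least $n/7$ vertices of $V_0\cup V_1$, and each gives a twisted triangle. Every twisted triangle contains exactly one backward edge. Hence $\theta=\Theta(e/n)$.

Let $e_i$ count the edges from $V_{i+1}$ to $V_i$. By regularity,
\begin{equation}\label{flow}
|V_i||V_{i+1}|-2e_i\quad\text{does not depend on $i$.}
\end{equation}
If $e=O(n)$, it follows that the sizes of the parts differ by $O(1)$. \qed

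\begin{lemma}\label{det}
Let $P,P'$ be Hermitian matrices whose eigenvalues are at least a positive constant. If $\|P-I\|_F=O(1)$ and $\|P-P'\|_F=o(1)$, then $\log\det P-\tr P=\log\det P'-\tr P'+o(1)$.
\end{lemma}

\nib{Proof.} Along the segment $P_t$ from $P$ to $P'$, the derivative of $\log\det P_t-\tr P_t$ is $\tr((P_t^{-1}-I)(P'-P))$. This is $o(1)$ by the Cauchy--Schwarz inequality. \qed

\subsection{Proof of Theorem \ref{odd}}

Take $r=k$, and let $w_0(T)$ be $2^k/(k-1)!$ times the number of $k$-cycles with vertex set $T$. The adjacency matrix is $A=(J+S-I)/2$. Put $s_j=S^j/n^{j-1}$. Since $JS=0$,
\begin{equation}\label{walk}
2^j(A^j)_{xy}=n^{j-1}\big(1+s_j(x,y)+O(1/n)\big),
\end{equation}
unless $j=1$ and $x=y$. As $s_k(x,x)=0$, the degree hypothesis of Lemma \ref{scale} holds with $\eta=O(1/n)$. For $x\ne y$, counting the cycles through $x$ and $y$ gives, up to $O(1/n)$,
$$(k-1)B(x,y)=\sum_{j=1}^{k-1}\big(1+s_j(x,y)\big)\big(1+s_{k-j}(y,x)\big)=k-1+2\sum_{j\text{ even}}s_j(x,y).$$
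Here we used $s_j(y,x)=(-1)^js_j(x,y)$, and the products for $j$ and $k-j$ cancel because $k$ is odd. The eigenvalues of $-S^2/n^2$ lie in $[0,4/\pi^2]$ by Lemma \ref{skew}. An eigenvalue $x$ gives the eigenvalue
$$m_k(x)=1-2x+2x^2-\dots+2(-x)^{(k-1)/2}\ge1-2x\ge1-8/\pi^2$$
of $M_k$. So Lemma \ref{scale} gives a weighting $w$ with $\lambda_x=1+O(1/n)$ and $\|M-M_k\|_F=o(1)$. Put $\tau=k-1+\tr(M_k-I)$. Since $\tr(M-I)=-(k-1)$, Lemma \ref{det} yields
\begin{equation}\label{Dk}
D=(1+o(1))\,e^{\tau/2}(\det M_k)^{-1/2}.
\end{equation}

Next we compute $\prod\lambda_x$. Write $\tau_j=\tr(S/n)^j$, so that $\tau=2\sum_j(1+\tau_j)$, summed over even $j$ from $2$ to $k-1$. We have
$$2^k\tr A^k=(n-1)^k+1+\tr(S-I)^k=n^k-kn^{k-1}(1+\tau_{k-1})+O(n^{k-2}).$$
A closed $k$-walk with a repeated vertex splits into closed walks of lengths $j$ and $k-j\ge3$, with $j$ even. For each such $j$ there are $k$ choices for the pair of positions. By (\ref{walk}), the number of these walks is $2^{-k}kn^{k-1}\sum_j(1+\tau_j)+O(n^{k-2})$, summed over even $j$ from $2$ to $k-3$. Subtracting, we get $\int w_0\,d\mu^k=1-k\tau/2n+O(n^{-2})$. On the other hand,
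$$1=\int w\,d\mu^k=\int w_0\,d\mu^k+\frac kn\sum_x\log\lambda_x+O(n^{-2}).$$
Hence $\prod\lambda_x=(1+o(1))e^{\tau/2}$.

If $|X|=n-k\lfloor n/k\rfloor$, then $G-X$ has exactly $E_k(n-|X|)h(X)\prod_{x\notin X}\lambda_x^{-1}$ perfect packings of $k$-cycles. In view of (\ref{Dk}), it remains to show that the average of $h(X)$ over these sets is $(\omega+o(1))D$.

For $k=3$ and $3\mid n$, this was shown in the proof of Theorem \ref{main}. For $k=3$ and $3\nmid n$, it follows from Lemmas \ref{exchange}, \ref{twist} and \ref{split}. Indeed, either every $h_z(\emptyset)$ is $D+o(1)$, or $G$ is split, and then $\chi(X)$ is asymptotically uniform.

For $k\ge5$ we check that Lemma \ref{exchange} applies in situation (a). By Lemma \ref{skew} and the Cauchy--Schwarz inequality, $|s_{k-2}(u,v)|\le2/\pi$. So by (\ref{walk}), there are $\Omega(n^{k-3})$ paths with $k-1$ vertices from any vertex to any other. Suppose that $x$ and $y$ have at least $n/100$ common outneighbours. By regularity, they have at least $n/100-1$ common inneighbours, and the paths between these two sets show that $x$ and $y$ are linked.

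Fix $x$, and let $Z$ be the set of $y$ with fewer common outneighbours. For $y\in Z$, the set $N^+(y)$ nearly equals $N^-(x)$, and so $|N^+(y)\sm N^+(y')|\le n/50+O(1)$ for all $y,y'\in Z$. Choose $y\in Z$ with at least $(|Z|-1)/2$ outneighbours in $Z$. Among these, choose $y'$ with at least $(|Z|-3)/4$ inneighbours in $N^+(y)\cap Z$. These inneighbours lie in $N^+(y)\sm N^+(y')$, so $|Z|\le2n/25+O(1)$. Thus $x$ is linked to more than two thirds of $V$. \qed

\subsection{A lower bound for $\omega(G)$}

The point of the next lemma is that, in a regular tournament, unequal parts force many backward edges.

\begin{lemma}\label{lower}
If $G$ is split and $3\mid n$, then $\omega(G)\ge1-2e^{-7/4}-o(1)$.
\end{lemma}

\nib{Proof.} Let $m=n/3$, and suppose that there are $bm$ backward edges. Write $|V_i|=m+d_i$. By (\ref{flow}), $2e_i/m+d_{i+2}=2b/3+o(1)$ for each $i$. If the parts are unequal then some $d_i\ge1$, and so $b\ge3/2-o(1)$. If they are equal, then $\chi(V)=1$ and $e_i=bm/3$ for each $i$.

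Consider a vertex $x$, say in $V_0$, and define $\alpha,\alpha'$ as in the proof of Lemma \ref{classes}. That proof now gives $\alpha,\alpha'\le1/2+o(1)$. Up to $o(1)$, the proportions of $V_0,V_1,V_2$ that lie in $P=N^+(x)$ are $1/2+\alpha-\alpha'$, $1-\alpha$ and $\alpha'$. The triangles at $x$ correspond to the edges leaving $P$. Almost all pairs from $V_i$ to $V_{i+1}$ are edges. Also, half of the pairs between $V_i\cap P$ and $V_i\sm P$ go in each direction, up to $O(n)$, as the imbalances of the degrees in $G[V_i]$ sum to $O(n)$ in absolute value. So the triangles at $x$ with $\chi(T)=\xi$ and with $\chi(T)=\xi^2$ have weights
$$\tfrac89\Big(\tfrac12\alpha'(1-\alpha')+\alpha\big(\tfrac12+\alpha-\alpha'\big)\Big),\qquad
\tfrac89\Big(\tfrac12\alpha(1-\alpha)+\alpha'\big(\tfrac12-\alpha+\alpha'\big)\Big),$$
up to $o(1)$. Put $t=t_x=\alpha+\alpha'$ and $d=|\alpha-\alpha'|$. Ignoring terms $o(1)$, we have $d\le\min(t,1-t)$, $2t/3\le\rho(x)\le2t$, and
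$$\re a(x)=R-d^2,\qquad|\im a(x)|=\tfrac2{\sqrt3}\,td,\qquad\text{where }R=(1-t)(1-t/3).$$

We claim that $|a(x)|\le e^{-4t/3}$. Since $|a(x)|^2$ is convex in $d^2$, it suffices to check the extreme values of $d$. For $d=0$ we have $|a(x)|=R\le e^{-4t/3}$. For $d=t\le1/2$ we have $|a(x)|^2=R^2-t^2(2R-7t^2/3)\le R^2$. For $d=1-t\le1/2$ we have $|a(x)|=4t(1-t)/3$. This is at most $1/3<e^{-1}$ when $t\le3/4$, and at most $1/4<e^{-4/3}$ when $t\ge3/4$. The claim follows.

We also claim that $|\arg a(x)|\le2t$ if $\alpha,\alpha'\le7/16$. In this case $t+d\le7/8$ and $d\le7/16$, so
$$\re a(x)\ge\big(d+\tfrac18\big)\big(\tfrac{17}{24}+\tfrac d3\big)-d^2\ge\tfrac{17}{192}+\tfrac{11}{24}d>\tfrac d{\sqrt3}.$$
Hence $|\im a(x)|\le2t\re a(x)$, as required.

Now fix $\eta>0$, and let $X$ be the bounded set of vertices incident with at least $\eta n$ backward edges. Each $x\in X$ has $\rho(x)\ge\eta$, so only $O(1/\eta)$ vertices precede it. Thus its factor in $\Phi$ is $a(x)+o(1)$, and the triangles that meet $X$ but start outside $X$ have total weight $o(1)$. Every other vertex has $\rho=O(\eta)$. A backward edge avoiding $X$ lies in $(1/2+O(\eta))m$ triangles with $\chi(T)=\xi$, and in $(1/2+O(\eta))m$ with $\chi(T)=\xi^2$. It therefore contributes $(4/3+O(\eta))/m$ to $\sum_Tp_T(1-\chi(T))$. We conclude that
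$$\Phi=\exp\Big(-\tfrac43\Big(b-\sum_{x\in X}t_x\Big)\Big)\prod_{x\in X}a(x)+O(\eta)+o(1).$$

By the first claim, the main term has modulus at most $e^{-4b/3}+o(1)$. This proves the lemma if $b\ge21/16$. Otherwise the parts are equal, $\chi(V)=1$, and $\alpha,\alpha'\le b/3<7/16$ for every vertex. By the second claim, the main term has argument at most $2b+o(1)<\pi$ in absolute value. So its real part is at least $\min(0,e^{-4b/3}\cos2b)-o(1)$. The function $e^{-4b/3}\cos2b$ takes its minimum where $\tan2b=-2/3$, and this minimum is $-0.151\ldots>-e^{-7/4}$. \qed

\subsection{Proof of Theorem \ref{range}}

(i) For a skew matrix $P$ write $\delta(P)=\det(I+i\sqrt2P/n)$. The eigenvalues of $S$ come in conjugate pairs, so $(\det M_3)^{1/2}=\delta(S)$, and $N_3(G)/E_3(n)=(\omega(G)+o(1))/\delta(S)$. Suppose that $P$ is the matrix of a tournament on $\sigma n$ vertices, where $\sigma\le1$. Pairing its eigenvalues and using $1-y\le e^{-y}$ gives the upper bound in
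\begin{equation}\label{delta}
\cos(\sqrt2\sigma)-o(1)\le\delta(P)\le e^{-\sigma^2}+o(1),
\end{equation}
and the lower bound is Lemma \ref{skew}.

If $G$ is not split, then $\omega(G)=1+o(1)$. So the ratio is between $e-o(1)$ and $1/\cos\sqrt2+o(1)<7$.

Suppose that $G$ is split. Let $S_i$ be the matrix of $G[V_i]$, and let $S'$ be the matrix of the oriented graph with all edges from $V_i$ to $V_{i+1}$. Up to $o(n)$ in Frobenius norm, $S$ is the sum of $S'$ and the $S_i$. Projecting away the constant vector on $V_i$ changes $S_i$ by $o(n)$ in the same norm. After this change the four matrices act on orthogonal subspaces. The non-zero eigenvalues of $S'$ are $\pm(1+o(1))in/\sqrt3$, so $\delta(S')=1/3+o(1)$. All the traces vanish, and Lemma \ref{det} gives
$$\delta(S)=\tfrac13\,\delta(S_0)\delta(S_1)\delta(S_2)+o(1).$$
By (\ref{delta}) and $\omega(G)\le3$, the ratio is at most $9/\cos^3(\sqrt2/3)+o(1)$. By (\ref{delta}) and Lemma \ref{lower}, it is at least $3e^{1/3}(1-2e^{-7/4})-o(1)>2.73>e$.

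To attain the lower bound, take a random circulant tournament on $\mb Z_n$. By Hoeffding's inequality, $\|S\|=O(\sqrt{n\log n})$ with high probability. Then $G$ is not split, and $\delta(S)=e^{-1}+o(1)$.

To attain the upper bound, take three parts of size $m=n/3=2s+1$ with no backward edges, so that $\omega(G)=3$. In each part place the tournament on $\mb Z_m$ with edges from $x$ to $x+1,\dots,x+s$. Reversing the edges between $\{0,\dots,s\}$ and its complement makes this tournament transitive and preserves its spectrum. So $\delta(S_i)=\cos(\sqrt2/3)+o(1)$.

(ii) We have $(\det M_k)^{-1/2}=\prod m_k(x)^{-1/2}$, where $x$ runs over the eigenvalues of $-S^2/n^2$. These lie in $[0,4/\pi^2]$ and sum to $1-1/n$. Clearly $m_5(x)=1-2x+2x^2\ge e^{-2x}$. If $k\equiv3$ mod $4$, then $m_k(x)\le(1-x)/(1+x)\le e^{-2x}$. If $k\equiv1$ mod $4$ and $k\ge9$, then $m_k(x)\le m_9(x)$, and
$$e^{-2x}-m_9(x)\ge x^3\big(\tfrac23-\tfrac43x-\tfrac4{15}x^2\big)\ge0$$
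in our range. So Theorem \ref{odd} gives the stated bounds. Random circulant tournaments attain them, since $m_k(x)=e^{-2x+O(x^2)}$. \qed

\section{Concluding remarks}

We have not tried to optimise $c$, and we do not determine the best constant in the theorem of Keevash and Sudakov. A construction in \cite{KS} shows that it is at most $1/18$. All our results also require $n$ to be large, so they do not settle the question of Cuckler and Yuster for small tournaments.

When $\omega(G)=o(1)$, Theorem \ref{main}(ii) gives only an upper bound. This cannot happen for regular tournaments. In general, the theorem of Li and Molla decides whether the count is zero, and it would be interesting to find its order of magnitude when it is not.

For odd $k\ge5$, Theorem \ref{range} gives one end of the range of $N_k(G)/E_k(n)$. Theorem \ref{odd} reduces the other end to an extremal problem about the spectrum of $S$, which we leave open. For even $k$, different vertices of a regular tournament may lie in very different numbers of $k$-cycles. Lemma \ref{scale} then no longer applies, although the results of Section 2 hold for any weighting.

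\begin{thebibliography}{99}

\bibitem{CK1} B. Cuckler and J. Kahn, Hamiltonian cycles in Dirac graphs, {\em Combinatorica} 29 (2009), 299--326.

\bibitem{CK2} B. Cuckler and J. Kahn, Entropy bounds for perfect matchings and Hamiltonian cycles, {\em Combinatorica} 29 (2009), 327--335.

\bibitem{DW} A. Divoux and S. Wang, The maximum number of Hamiltonian cycles in tournaments, arXiv:2610.23755.

\bibitem{EMM} S. Eberhard, F. Manners and R. Mrazovi\'c, Transversals in quasirandom latin squares, {\em Proc. London Math. Soc.} 127 (2023), 84--115.

\bibitem{KS} P. Keevash and B. Sudakov, Triangle packings and 1-factors in oriented graphs, {\em J. Combin. Theory Ser. B} 99 (2009), 709--727.

\bibitem{KSW} M. Kwan, R. Safavi and Y. Wang, Counting perfect matchings in Dirac hypergraphs, arXiv:2408.09589.

\bibitem{LM} L. Li and T. Molla, Cyclic triangle factors in regular tournaments, {\em Electron. J. Combin.} 26 (2019); arXiv:1806.06903.

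\bibitem{LoM} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, {\em Graphs Combin.} 31 (2015), 679--712.

\bibitem{Mc} P. McCullagh, An asymptotic approximation for the permanent of a doubly stochastic matrix, arXiv:1205.5723.

\bibitem{P} G. Pick, \"Uber die Wurzeln der charakteristischen Gleichungen von Schwingungsproblemen, {\em Z. Angew. Math. Mech.} 2 (1922), 353--357.

\bibitem{WYZ} Z. Wang, J. Yan and J. Zhang, Cycle-factors in oriented graphs, arXiv:2402.05077.

\end{thebibliography}

\end{document}
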